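\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cl}{c_{BE}^{\rm loc}}
\newcommand{\F}{{}_2F_1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp CKN stability constant]{The sharp stability constant of the Caffarelli--Kohn--Nirenberg inequality near the symmetry threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $c_{BE}$ in the Bianchi--Egnell stability estimate for the Caffarelli--Kohn--Nirenberg inequality on $\R^N$ with parameters $(a,b)$. Wei and Wu conjectured that $c_{BE}$ is not attained when the spectral gap at the optimizer is realized by non-radial functions. For every $N\ge2$ we prove this in a neighborhood of the whole Felli--Schneider curve, and we show that there $c_{BE}$ equals the explicit spectral gap constant.

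For $N\geq4$ the same holds for all parameters near the Sobolev point $(0,0)$. Dimension three behaves differently: to first order, the line $b=\frac{271}{135}a$ separates a sector without minimizers from a sector in which minimizers exist. In particular, we obtain the sharp stability constant of the Hardy--Sobolev inequality with a small weight in every dimension $N\ge3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge2$ and $a<a_c:=\frac{N-2}2$. For $a\le b<a+1$ (with $b>a$ if $N=2$), the Caffarelli--Kohn--Nirenberg inequality \cite{CKN} is
\begin{equation}\label{ckn}
\int_{\R^N}\frac{|\nabla f|^2}{|y|^{2a}}\,dy\ \ge\ S_{a,b}\Big(\int_{\R^N}\frac{|f|^p}{|y|^{bp}}\,dy\Big)^{2/p},\qquad p=\frac{2N}{N-2+2(b-a)},
\end{equation}
where $S_{a,b}$ is the best constant. We describe the parameters by
\begin{equation}\label{mgamma}
m=\frac2{p-2},\qquad \gamma=m\Big(\sqrt{1+\tfrac{N-1}{(a_c-a)^2}}-1\Big).
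\end{equation}
The set $\{\gamma=1,\ a<0\}$ is the \emph{Felli--Schneider curve} \cite{FS}. For $N\ge3$ it ends at the \emph{Sobolev point} $(a,b)=(0,0)$. On this curve and in the \emph{stable range} $\gamma>1$, the optimizers of \eqref{ckn} are the multiples and dilations of one explicit radial function \cite{DEL}. Denote this set by $\mathcal B$, and let
\[
\Q(f)=\frac{\int|y|^{-2a}|\nabla f|^2-S_{a,b}\big(\int|y|^{-bp}|f|^p\big)^{2/p}}{\inf_{h\in\mathcal B}\int|y|^{-2a}|\nabla(f-h)|^2},\qquad c_{BE}=\inf_{f\notin\mathcal B\cup\{0\}}\Q(f).
\]
Wei and Wu \cite{WW1,WW2} extended the theorem of Bianchi and Egnell \cite{BE} by showing that $c_{BE}>0$ in the stable range. For $1<\gamma\le2$, the lowest value of $\Q$ along sequences approaching $\mathcal B$ is
\begin{equation}\label{cloc}
\cl=1-\frac{(m+1)(m+2)}{(m+\gamma)(m+\gamma+1)}.
\end{equation}

For the Sobolev inequality, K\"onig \cite{K1,K2} proved that the best stability constant is attained and is strictly smaller than the local one. Wei and Wu \cite{WW2} proved attainment for \eqref{ckn} when $\gamma\ge2$. When $1<\gamma<2$, the spectral gap is realized by spherical harmonics of degree one, and the cubic term on which these arguments rely vanishes. They conjectured that $c_{BE}$ is then not attained. Deng, Tian and Wei \cite{DTW} showed that minimizers persist for $\gamma$ slightly below $2$. Chakraborty, Ghosh and Karmakar \cite{CGK} enlarged the existence range on the line $b=a$, for $a$ above a positive threshold. The dependence of $c_{BE}$ on the dimension is studied in \cite{LW}.

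To our knowledge, non-attainment has not been proved for any $(a,b)$ in the stable range, and the value of $c_{BE}$ has not been determined for any of them. Our first result does both near the Felli--Schneider curve.

\begin{theorem}\label{thm1}
Let $N\ge2$. There is an open neighborhood of the Felli--Schneider curve such that, for all $(a,b)$ in this neighborhood and in the stable range,
\begin{equation}\label{main}
c_{BE}=\cl,\qquad\text{and $c_{BE}$ is not attained.}
\end{equation}
\end{theorem}

At the Sobolev point the set of optimizers becomes larger, because translations are added. The answer near this point depends on the dimension.

\begin{theorem}\label{thm2}
Let $N\ge4$. Then \eqref{main} holds for all $(a,b)$ in the stable range which are sufficiently close to $(0,0)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $N=3$ and $\kappa_0>0$. There is $r>0$ such that the following holds for all $(a,b)$ in the stable range with $|a|+|b|<r$.
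\begin{enumerate}
\item[(i)] If $b\ge(\frac{271}{135}+\kappa_0)a$, then \eqref{main} holds.
\item[(ii)] If $b\le(\frac{271}{135}-\kappa_0)a$, then $c_{BE}<\cl$ and $c_{BE}$ is attained.
\end{enumerate}
\end{theorem}

Whenever we prove \eqref{main}, we also show that every normalized minimizing sequence approaches $\mathcal B$. Part (ii) shows that in dimension three the conjecture of \cite{WW2} fails for some $\gamma$ arbitrarily close to $1$.

The choice $a=0$, $bp=\sigma$ gives the Hardy--Sobolev inequality with weight $|y|^{-\sigma}$. Here $m=\frac{N-2}{2-\sigma}$ and $\gamma=\frac2{2-\sigma}$. So for every $N\ge3$ and all small $\sigma>0$, its sharp stability constant is
\[
c_{BE}=\frac{2\sigma(N+1-\sigma)}{N(N+2-\sigma)},
\]
and it is not attained. The choice $b=a$ is equivalent to the Sobolev inequality with a Hardy potential treated in \cite{CGK}. For small $a>0$, its stability constant is attained if and only if $N=3$.

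The proofs use a fourth order expansion in which the correction orthogonal to the critical modes is removed by completing a square. This technique is due to Frank \cite{Fr}. It was applied on the Felli--Schneider curve by Frank and Peteranderl \cite{FP}, whose theorem we need for Theorem \ref{thm1}. K\"onig \cite{K3} used it to bound a Bianchi--Egnell quotient locally from below, for the fractional Sobolev inequality on the line; see \cite{PWW} for a global result in that setting. Near the Sobolev point the quartic coefficient tends to zero and non-local competitors appear. We handle the first difficulty by expanding around a curve which is exact at the Sobolev point. We handle the second by computing the limit of $\Q$ on all translated bubbles.

Our neighborhoods come from compactness arguments and are not explicit. We do not decide attainment in the remaining part of the range $1<\gamma<2$, nor along the borderline direction in Theorem \ref{thm3}.

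\section{The Bianchi--Egnell inequality on the cylinder}\label{sec2}

Let $\mathcal C=\R\times\mathbb S^{N-1}$, with points $(s,\omega)$ and the normalized measure on the sphere. We substitute
\[
f(y)=|y|^{a-a_c}\,u\big(\tfrac{a_c-a}m\log|y|,\tfrac y{|y|}\big)
\]
and use $\lambda=(m,\gamma)$ as the parameter. Then $p=2+\frac2m$, and the condition $b\ge a$ becomes $m\ge m_*:=\frac{N-2}2$. The left side of \eqref{ckn} becomes a multiple of $E(u)=E(u,u)$, where
\[
E(u,v)=\int_{\mathcal C}\partial_su\,\partial_sv+\kappa\,\nabla_\omega u\cdot\nabla_\omega v+m^2uv,\qquad\kappa=\frac{\gamma(2m+\gamma)}{N-1}.
\]
The radial optimizer is $U=\sech^ms$, which solves $-U''+m^2U=m(m+1)U^{p-1}$. Put $U_t=U(\cdot-t)$, $S=E(U)/\|U\|_p^2$ and
\[
\D(u)=E(u)-S\|u\|_p^2,\qquad d(u)^2=E(u)-\sup_{t\in\R}\frac{E(u,U_t)^2}{E(U)}.
\]
Then $\Q=\D/d^2$. The supremum is attained, since $E(u,U_t)\to0$ as $|t|\to\infty$, and $d$ is continuous in $(\lambda,u)$.

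We use three known results.
\begin{enumerate}
\item[(A)] If $m\ge m_*$ and $\gamma\ge1$, then $\D\ge0$ \cite{DEL}.
\item[(B)] If $m>m_*$ and $\gamma=1$, there is $c>0$ such that $\D(u)\ge c\,d(u)^4/E(u)$ for all $u\ne0$ \cite{FP}.
\item[(C)] At the Sobolev point $\lambda_*=(m_*,1)$, $N\ge3$, a sequence with $E=1$ and $\D\to0$ approaches in $H^1(\mathcal C)$ the set of all Sobolev optimizers \cite{BE}.
\end{enumerate}

The eigenvalues of $E$ relative to the form $\int\sech^2(s)\,\phi^2$ are
\begin{equation}\label{spec}
(\nu_l+k)(\nu_l+k+1),\qquad\nu_l=\sqrt{m^2+\kappa\,l(l+N-2)},\qquad k,l\ge0,
\end{equation}
where $l$ is the degree of the spherical harmonic; see \cite[Section 3]{WW2}. Note that $\nu_1=m+\gamma$. The eigenfunctions for $(k,l)=(0,0),(1,0),(0,1)$ are $U$, $U'$ and $Z_i=\omega_i\sech^{m+\gamma}s$.

Let $\ell$ denote the right side of \eqref{cloc}, and define
\[
\Phi(u)=\D(u)-\ell\,\Big(E(u)-\frac{E(u,U)^2}{E(U)}\Big).
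\]
If a multiple of $U$ is a nearest optimizer to $u$, then $\Phi(u)=\D(u)-\ell\,d(u)^2$. We have $\Phi(U)=0$ and $\Phi'(U)=0$. Moreover $\Phi''(U)U=0$, and for $\phi\perp U$,
\begin{equation}\label{hess}
\tfrac12\Phi''(U)[\phi,\phi]=(1-\ell)E(\phi)-(m+1)(m+2)\int_{\mathcal C}\sech^2(s)\,\phi^2 .
\end{equation}
By \eqref{spec} and the choice of $\ell$, it follows that $\Phi''(U)Z_i=0$. Since $d(U+tZ_1)^2=t^2E(Z_1)$, we get $\Q(U+tZ_1)\to\ell$ as $t\to0$. Hence $c_{BE}\le\ell$, and \eqref{main} follows from any inequality of the form
\begin{equation}\label{goal}
\D(u)\ge\ell\,d(u)^2+c\,\frac{d(u)^4}{E(u)}\qquad\text{for all }u\neq0,
\end{equation}
with $c>0$. This inequality also forces $d^2/E\to0$ along minimizing sequences.

\textit{Notation and conventions.} We write $\|\cdot\|$ for a fixed norm of $H^1(\mathcal C)$ and $\|\cdot\|_q$ for the norm of $L^q(\mathcal C)$. Orthogonality refers to $E$. A subscript $n$, $0$ or $*$ indicates that an object is taken at the parameter $\lambda_n$, $\lambda_0$ or $\lambda_*$. Parameters always satisfy $m\ge m_*$ and $m>0$. By \emph{symmetries} we mean multiplication by non-zero constants, translations in $s$ and rotations in $\omega$.

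\section{Proof of Theorem \ref{thm1}}

Fix a parameter $\lambda_0$ with $\gamma=1$; the case $\lambda_0=\lambda_*$ is allowed for now. For $|\xi|<1$ set
\[
W_{\lambda,\xi}=U\,\big(1-\xi\,\omega_1\sech^\gamma s\big)^{-m}=U+m\xi Z_1+O(\xi^2).
\]
For every $\lambda$ this curve is tangent to the kernel of $\Phi''(U)$. For $\lambda=\lambda_*$ it consists of Sobolev optimizers.

Both $\Phi(W_{\lambda,\xi})$ and $\Phi'(W_{\lambda,\xi})\in H^1(\mathcal C)^*$ depend smoothly on $(\lambda,\xi)$. Indeed, $W_{\lambda,\xi}$ is positive, and the functions involved decay exponentially in $s$ together with their parameter derivatives. Because $\Phi'(U)=0$ and $\Phi''(U)Z_1=0$, these two quantities are $O(\xi^3)$ and $O(\xi^2)$ respectively. The reflection $\omega_1\mapsto-\omega_1$ shows that the first is even in $\xi$. Therefore
\begin{equation}\label{gR}
\Phi(W_{\lambda,\xi})=\xi^4g(\lambda,\xi),\qquad\Phi'(W_{\lambda,\xi})=\xi^2R(\lambda,\xi)
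\end{equation}
with smooth $g$ and $R$.

\begin{lemma}\label{normal}
Let $\lambda_n\to\lambda_0$ and $d_n(u_n)^2/E_n(u_n)\to0$. Up to symmetries, for large $n$,
\[
u_n=W_{\lambda_n,\xi_n}+\phi_n,\qquad\xi_n\to0,\quad\|\phi_n\|\to0,
\]
where $\D_n(u_n)-\ell_nd_n(u_n)^2=\Phi_n(u_n)$ and
\begin{equation}\label{dist}
c|\xi_n|\le d_n(u_n)\le C(|\xi_n|+\|\phi_n\|).
\end{equation}
Moreover,
\begin{equation}\label{taylor}
\Phi_n(u_n)=\xi_n^4\,g(\lambda_n,\xi_n)+\xi_n^2R(\lambda_n,\xi_n)\phi_n+\tfrac12\Phi_0''(U_0)[\phi_n,\phi_n]+o(\|\phi_n\|^2),
\end{equation}
and consequently
\begin{equation}\label{lower}
\Phi_n(u_n)\ge\xi_n^4\big(g(\lambda_n,\xi_n)-C\|R(\lambda_n,\xi_n)\|^2\big)+c\|\phi_n\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Translate and multiply $u_n$ so that $U_n$ is a nearest optimizer. Then $u_n\to U_0$ and $u_n\perp U_n'$. Rotate so that $u_n\perp Z_i$ for $i\ge2$. The functions $W_{\lambda_n,\xi}$ satisfy the same orthogonality relations.

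The smooth function $\xi\mapsto E(W_{\lambda,\xi},Z_1)/E(W_{\lambda,\xi},U)$ vanishes at $0$ and has non-zero derivative there. So we can choose $\xi_n\to0$ for which it equals $E_n(u_n,Z_1)/E_n(u_n,U_n)$. After multiplying $u_n$ by a factor tending to $1$, the difference $\phi_n=u_n-W_{\lambda_n,\xi_n}$ is orthogonal to $U_n$, $U_n'$ and all $Z_i$. The upper bound in \eqref{dist} is clear. The lower bound follows by projecting onto $Z_1$.

Next we claim that $\Phi_n''(v_n)\to\Phi_0''(U_0)$ in operator norm whenever $v_n\to U_0$ in $H^1(\mathcal C)$. The embeddings $H^1\subset L^{p_n}$ have bounded norms, $U^{p-2}=\sech^2s$ for every $p$, and
\[
\big\||v|^{p-2}-U^{p-2}\big\|_{p/(p-2)}\le C\big(\|v-U\|_p+\|v-U\|_p^{p-2}\big)
\]
for $v$ near $U$, locally uniformly in $p>2$. The claim follows from H\"older's inequality and the formula for the second derivative of $\|v\|_p^2$. Taylor's formula and \eqref{gR} now give \eqref{taylor}.

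At $\lambda_0$ we have $\ell=0$, and all eigenvalues in \eqref{spec} other than those of $U$, $U'$, $Z_i$ exceed $(m+1)(m+2)$. By \eqref{hess} and continuity in $\lambda$, we get $\Phi_n''(U_n)[\phi_n,\phi_n]\ge c\|\phi_n\|^2$. The same bound, with a smaller $c$, then holds for $\Phi_0''(U_0)$. Completing the square in \eqref{taylor} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\lambda_0=(m,1)$ with $m>m_*$. We show that \eqref{goal} holds with a fixed $c>0$ for all $\lambda$ near $\lambda_0$ with $\gamma>1$. If not, there are $\lambda_n\to\lambda_0$ and $u_n$ with $E_n(u_n)=1$ and
\begin{equation}\label{contra1}
\D_n(u_n)<\ell_nd_n(u_n)^2+\tfrac1nd_n(u_n)^4 .
\end{equation}
Since $\ell_n\to0$, we have $\D_n(u_n)\to0$. The exponent $p_0$ is subcritical, so $\|u\|_p$ is continuous at $p=p_0$, uniformly on bounded subsets of $H^1(\mathcal C)$. Hence $\D_0(u_n)\to0$. By (B), $d_0(u_n)\to0$, and therefore $d_n(u_n)\to0$.

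We apply Lemma \ref{normal}. By \eqref{contra1} and \eqref{dist}, the pair $(\xi_n,\phi_n)$ is non-zero and
\[
\Phi_n(u_n)\le o(\xi_n^4+\|\phi_n\|^2).
\]
Together with \eqref{lower}, this gives $\|\phi_n\|\le C\xi_n^2$. In particular $\xi_n\ne0$ and $\Phi_n(u_n)\le o(\xi_n^4)$.

Let $v_n=W_{\lambda_0,\xi_n}+\phi_n$. The expansion \eqref{taylor} did not use orthogonality, so it also holds for $\Phi_0(v_n)=\D_0(v_n)$, with $\lambda_0$ in place of $\lambda_n$. Since $g$ and $R$ are continuous,
\[
\D_0(v_n)=\Phi_n(u_n)+o(\xi_n^4)\le o(\xi_n^4).
\]
On the other hand $v_n=U_0+m\xi_nZ_1+O(\xi_n^2)$, so $d_0(v_n)\ge c|\xi_n|$. This contradicts (B).
\end{proof}

\section{The quotient on translated bubbles}\label{sec4}

In this section $N\ge3$ and $m=m_*$, so that $N=2m+2$. Up to symmetries, the Sobolev optimizers on $\mathcal C$ are
\[
B_\xi=(1-\xi^2)^{m/2}\,(\cosh s-\xi\omega_1)^{-m}=(1-\xi^2)^{m/2}\,W_{\lambda_*,\xi},\qquad0\le\xi<1 .
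\]
We put $x=\xi^2$ and $z=\frac x{1-x}$. Up to a translation in $s$, the function $B_\xi$ corresponds to $2^m(1+|y-y_0|^2)^{-m}$ with $|y_0|^2=z$. In particular $E_*(B_\xi)$ and $\|B_\xi\|_{p_*}$ do not depend on $\xi$.

\subsection{First order variation in the parameters}

With the hypergeometric function $\F$ (see \cite[Chapter 15]{AS}), define
\begin{gather*}
L=\F(1,m;m+1;-z),\qquad K=\F\big(\tfrac m2,\tfrac m2+1;m+\tfrac32;-z\big),\\
X=1-L,\qquad Y=\frac{\log(1+z)}{m+1}-\frac Xm,\qquad\Theta=1-K^2 .
\end{gather*}
We regard these as functions of $x\in[0,1)$.

\begin{lemma}\label{first}
We have $\|B_\xi\|_2^2=L\|U\|_2^2$ and $d_*(B_\xi)^2=\Theta\,E_*(B_\xi)$. Moreover, the function $J_\lambda=\D/E$ satisfies
\[
\partial_\gamma J_\lambda(B_\xi)=X,\qquad\partial_mJ_\lambda(B_\xi)=Y\qquad\text{at }\lambda=\lambda_* .
\]
\end{lemma}

\begin{proof}
For $0<r<\frac N2$ and $r+q>\frac N2$,
\begin{equation}\label{feyn}
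\int_{\R^N}\frac{dy}{|y|^{2r}(1+|y-y_0|^2)^{q}}=C_{r,q}\,\F\big(r,r+q-\tfrac N2;\tfrac N2;-z\big).
\end{equation}
To see this, write $A^{-r}B^{-q}$ as a multiple of $\int_0^1t^{r-1}(1-t)^{q-1}(tA+(1-t)B)^{-r-q}dt$ and integrate in $y$. What remains is Euler's integral for $\F$. The case $r=1$, $q=N-2$ gives the formula for $\|B_\xi\|_2$.

The spherical average of $B_\xi$ and the function $U^{p-1}$ are symmetric decreasing in $s$. So $E_*(B_\xi,U_t)$ is largest at $t=0$. The normalized measure $U^p\,ds\,d\omega$ is the uniform measure on $\mathbb S^N$, and $\zeta=\omega_1\sech s$ is a coordinate function there. Its moments of order $2k$ are $(\frac12)_k/(m+\frac32)_k$. Expanding $(1-\xi\zeta)^{-m}$ gives
\[
\frac{E_*(B_\xi,U)}{E_*(U)}=(1-x)^{m/2}\,\F\big(\tfrac m2,\tfrac{m+1}2;m+\tfrac32;x\big)=K,
\]
where the last step is Pfaff's transformation. This proves the formula for $d_*$.

Since $U$ is a critical point of $E/\|\cdot\|_p^2$, a parameter derivative $\partial J_\lambda(B_\xi)$ equals $\Lambda(B_\xi)-\Lambda(U)$, where
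\[
\Lambda(u)=\frac{(\partial E)(u)}{E(u)}-\partial\log\|u\|_p^2 .
\]
Criticality under dilations of $s$ gives $\int(\partial_sB_\xi)^2=E_*(U)/N$ for every $\xi$. Therefore
\[
m^2\|B_\xi\|_2^2=\tfrac{N-1}N\,L\,E_*(U),\qquad\int|\nabla_\omega B_\xi|^2=\tfrac{N-1}N\,X\,E_*(U).
\]
As $\partial_\gamma\kappa=\frac N{N-1}$, we obtain $\partial_\gamma J=X$. As $\partial_m\kappa=\frac2{N-1}$, the energy contributes $\big(\frac2N-\frac{2(N-1)}{Nm}\big)X=-\frac Xm$ to $\partial_mJ$.

Finally, $\partial_m\log\|u\|_p^2=-(m+1)^{-2}\int\rho\log\rho$, where $\rho=u^p/\|u\|_p^p$. For $B_\xi$ we have $\rho=c|y|^N(1+|y-y_0|^2)^{-N}$. So $\int\rho\log\rho$ depends on $\xi$ only through $N$ times the mean of $\log|y|$ with respect to $(1+|y-y_0|^2)^{-N}dy$. For $q=N$, the hypergeometric function in \eqref{feyn} is $(1+z)^{-r}(1+O(r^2))$ as $r\to0$. Hence this mean exceeds its value at $y_0=0$ by $\frac12\log(1+z)$. The resulting contribution to $\partial_mJ$ is $\log(1+z)/(m+1)$.
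\end{proof}

\subsection{Comparison with the local constant}

At $\lambda_*$ we have $\partial_m\ell=0$ and
\[
\partial_\gamma\ell=c_*:=\frac{2m+3}{(m+1)(m+2)} .
\]
Note that $c_*<1$ for $N\ge4$, while $c_*=\frac{16}{15}$ for $N=3$. Put $G=X-c_*\Theta$.

\begin{proposition}\label{sign}
We have $Y>0$ on $(0,1)$, and as $x\to0$,
\begin{equation}\label{coeff}
Y=\frac{m\,x^2}{2(m+1)(m+2)}+O(x^3),\qquad G=\frac{m(m^3+3m^2-3)\,x^2}{(m+2)(2m+3)(2m+5)}+O(x^3).
\end{equation}
If $N\ge4$, then $G>0$ on $(0,1)$. If $N=3$, then $G+\frac{17}{64}Y>0$ on $(0,1)$, and $X<\Theta$ for $x$ close to $1$.
\end{proposition}

For $N=3$ the two coefficients in \eqref{coeff} are $\frac1{15}$ and $-\frac{17}{960}$, so the number $\frac{17}{64}$ is optimal.

\begin{proof}
Let $Th=\frac1mz^{1-m}\partial_z(z^mh)$. If $h$ is bounded near $0$ and $Th>0$, then $h>0$. Also $Tx^k=\frac{m+k}mx^k+O(x^{k+1})$. From $z^mL=m\int_0^z\frac{t^{m-1}}{1+t}dt$ we get
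\[
TX=x,\qquad TY=\frac1{m+1}\sum_{k\ge2}\frac{x^k}k,
\]
which proves the claims about $Y$. The identity $(1+\frac zA\partial_z)\F(A,B;C;-z)=\F(A+1,B;C;-z)$ and Pfaff's transformation give $T(K^2)=(1-x)^{m+1}F_1F_2$, where
\[
F_1=\F\big(\tfrac m2,\tfrac{m+1}2;m+\tfrac32;x\big),\qquad F_2=\F\big(\tfrac m2+1,\tfrac{m+1}2;m+\tfrac32;x\big).
\]
Thus, for $\tau\ge0$,
\begin{equation}\label{TG}
T(G+\tau Y)=c_*(1-x)^{m+1}\sum_{k\ge0}(f_k-r_k)x^k,
\end{equation}
where $\sum f_kx^k=F_1F_2$ and
\[
\sum_{k\ge0}r_kx^k=(1-x)^{-m-1}\Big(1-\frac x{c_*}-\frac\tau{c_*(m+1)}\sum_{k\ge2}\frac{x^k}k\Big).
\]
The series $F_1$ and $F_2$ have positive coefficients. We have $f_0=r_0=1$ and $f_1=r_1=\frac{(m+1)^2}{2m+3}$. Next,
\[
f_2=\frac{(m+1)(m+2)^2(m+3)}{4(2m+3)(2m+5)}+\frac{m(m+1)^2(m+2)}{4(2m+3)^2},\qquad r_2=\frac1{2c_*}-\frac\tau{2c_*(m+1)} .
\]
Therefore
\begin{equation}\label{second}
c_*(f_2-r_2)=\frac{m^3+3m^2-3}{(2m+3)(2m+5)}+\frac\tau{2(m+1)},
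\end{equation}
which gives the expansion of $G$. The expression \eqref{second} is positive for $N\ge4$, $\tau=0$, and it vanishes for $N=3$, $\tau=\frac{17}{64}$. By \eqref{TG}, it remains to show in these two cases that $f_k>r_k$ for all $k\ge3$. Write $b_k=(m+1)_k/k!$.

\emph{The case $N\ge4$, $\tau=0$.} Here $r_k=b_k\big(1-\frac k{c_*(m+k)}\big)$. This is non-positive as soon as $k(m^2+m-1)\ge m(2m+3)$. For $m\ge2$ that covers all $k\ge3$.

For $m=\frac32$ only $k=3$ remains. We have $r_3=\frac{35}{192}$, while the third coefficient of $F_2$ already exceeds $0.45$.

For $m=1$ we have $r_k=1-\frac k5$, $F_2=\sum\frac3{2k+3}x^k$ and $F_1=1+\frac x5+\dots$. So $f_3>\frac13+\frac3{35}>\frac25=r_3$ and $f_4>\frac3{11}>\frac15=r_4$.

\emph{The case $N=3$, $\tau=\frac{17}{64}$.} Here
\[
\frac{r_k}{b_{k-1}}=\frac1{16}+\frac1{2k}-\frac{85}{512}\sum_{i=2}^k\frac{b_{k-i}}{i\,b_{k-1}} .
\]
The right side decreases with $k$, because each ratio $b_{k-i}/b_{k-1}$ increases with $k$. Using $(b_0,\dots,b_5)=(1,\frac32,\frac{15}8,\frac{35}{16},\frac{315}{128},\frac{693}{256})$, we find
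\[
r_3<0.25,\qquad r_4<0.14,\qquad r_5<0.02,\qquad r_6<0 .
\]
Hence $r_k<0$ for all $k\ge6$. The coefficients of $x^2,\dots,x^5$ in $F_2$ exceed $0.307$, $0.229$, $0.18$, $0.15$ respectively, and $F_1=1+\frac3{32}x+\dots$. So $f_3>0.229+\frac3{32}\cdot0.307>0.25$, $f_4>0.18$ and $f_5>0.15$, as required.

Finally, let $N=3$ and $z\to\infty$. Then $\sqrt z\,L=\arctan\sqrt z\to\frac\pi2$. By Gauss's formula, $\sqrt z\,K^2\to F_1(1)^2=\frac{128}{9\pi^2}<\frac\pi2$. Thus $L>K^2$, that is $X<\Theta$, for $x$ close to $1$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

Throughout this section $N\ge3$, and $\lambda_n\to\lambda_*$ is a sequence in the stable range. We write
\[
\delta_n=\gamma_n-1>0,\qquad\eta_n=m_n-m_*\ge0,\qquad\eps_n=\delta_n+\eta_n .
\]
After passing to a subsequence, $(\delta_n,\eta_n)/\eps_n\to(\alpha,\beta)$ with $\alpha+\beta=1$. Then $\ell_n/\eps_n\to\alpha c_*$. The functions $X,Y,\Theta,G$ are those of Section \ref{sec4}.

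\subsection{Sequences with small deficit}

\begin{lemma}\label{alt}
Suppose that $E_n(u_n)=1$ and $\D_n(u_n)\le C\eps_n$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $\beta=0$ and $\liminf\D_n(u_n)/\eps_n\ge1$.
\item[(b)] After translations and rotations, $u_n\to tB_\xi$ in $H^1(\mathcal C)$ for some $t\neq0$ and $\xi\in[0,1)$, and
\[
\liminf\D_n(u_n)/\eps_n\ge\alpha X(\xi^2)+\beta Y(\xi^2).
\]
\end{enumerate}
\end{lemma}

Alternative (a) corresponds to the concentration level identified in \cite{CGK} for $b=a$.

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{holder}
\|u_n\|_{p_n}\le\|u_n\|_2^{\vartheta_n}\|u_n\|_{p_*}^{1-\vartheta_n},\qquad\vartheta_n=\frac{\eta_n}{m_n+1}.
\end{equation}

Suppose first that $\|u_n\|_2\to0$. Sobolev's inequality, applied to $u_n(s/\sqrt{\kappa_n},\omega)$, yields
\[
\kappa_n^{\frac{N-1}N}S_*\|u_n\|_{p_*}^2\le\int(\partial_su_n)^2+\kappa_n|\nabla_\omega u_n|^2+\kappa_nm_*^2u_n^2=1+o(\eps_n).
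\]
We have $\frac{N-1}N\log\kappa_n=\delta_n+O(\eta_n)+o(\eps_n)$ and $S_n=S_*+O(\eta_n)$. Taking logarithms in \eqref{holder}, we obtain
\[
\D_n(u_n)\ge\delta_n+\eta_n\Big(c\log\frac1{\|u_n\|_2}-C\Big)-o(\eps_n).
\]
This implies (a).

Otherwise $\|u_n\|_2\ge c$ along a subsequence. Then \eqref{holder} gives $\liminf S_*\|u_n\|_{p_*}^2\ge1$, while $E_*(u_n)\to1$. By (C), $u_n$ approaches the set of Sobolev optimizers. Since $L\to0$ as $\xi\to1$ and $\|u_n\|_2\ge c$, the corresponding values of $\xi$ stay away from $1$. So we may assume $u_n\to u=tB_\xi$.

Using $\D_*(u_n)\ge0$, we have
\begin{equation}\label{logs}
-\log(1-\D_n(u_n))\ge\log\frac{E_n(u_n)}{E_*(u_n)}-\log\frac{S_n}{S_*}-2\log\frac{\|u_n\|_{p_n}}{\|u_n\|_{p_*}} .
\end{equation}
Divided by $\eps_n$, the first two terms on the right converge to the derivatives of $\log E(u)$ and $-\log S$ in the direction $\alpha\partial_\gamma+\beta\partial_m$.

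For the last term we use that $\log\|u_n\|_q$ is convex in $1/q$. For fixed $q\in(2,p_*)$ and large $n$,
\[
\log\frac{\|u_n\|_{p_n}}{\|u_n\|_{p_*}}\le\frac{1/p_n-1/p_*}{1/q-1/p_*}\,\log\frac{\|u_n\|_q}{\|u_n\|_{p_*}} .
\]
Divide by $\eps_n$, let $n\to\infty$, and then let $q\uparrow p_*$. The upper limit of the left side is then at most $\beta\,\partial_m\log\|u\|_p$. Hence \eqref{logs} gives $\liminf\D_n(u_n)/\eps_n\ge(\alpha\partial_\gamma+\beta\partial_m)J_\lambda(u)$, and Lemma \ref{first} concludes the proof.
\end{proof}

\begin{lemma}\label{local}
In the situation of Lemma \ref{normal} with $\lambda_0=\lambda_*$,
\[
\Phi_n(u_n)\ge\big(E_*(U)\,\Gamma+o(1)\big)\,\eps_n\xi_n^4+c\|\phi_n\|^2,
\]
where $\Gamma$ is the coefficient of $x^2$ in $\alpha G+\beta Y$.
\end{lemma}

\begin{proof}
At $\lambda_*$ we have $\Phi=\D$, and $W_{\lambda_*,\xi}$ is a zero and a critical point of $\D$. So $g(\lambda_*,\cdot)=0$ and $R(\lambda_*,\cdot)=0$. In particular $\|R(\lambda_n,\xi_n)\|^2=O(\eps_n^2)$.

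For the same reason, the dependence of $W_{\lambda,\xi}$ on $\lambda$ does not contribute to the first parameter derivative of $\Phi(W_{\lambda,\xi})$ at $\lambda_*$. Lemma \ref{first} therefore gives
\[
\xi^4\,(\alpha\partial_\gamma+\beta\partial_m)g(\lambda_*,\xi)=E_*(W_{\lambda_*,\xi})\,(\alpha G+\beta Y)(\xi^2).
\]
Hence $g(\lambda_n,\xi_n)=(E_*(U)\Gamma+o(1))\eps_n$. Insert both estimates in \eqref{lower}.
\end{proof}

\subsection{Non-attainment}

We first translate the hypotheses of Theorem \ref{thm3}. For $N=3$, \eqref{mgamma} gives, up to terms of second order in $(a,b)$,
\[
\eta=\tfrac32(b-a),\qquad\delta=2\eta+\tfrac83a,\qquad64\eta-17\delta=45\big(b-\tfrac{271}{135}a\big).
\]
In the stable range, $\eps$ is comparable to $|a|+|b|$, and $b\ge a$. It follows that every limiting direction satisfies $64\beta>17\alpha$ in case (i), and $64\beta<17\alpha$ in case (ii).

\begin{proof}[Proof of Theorem \ref{thm2} and Theorem \ref{thm3}(i)]
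We prove \eqref{goal} with a constant of the form $c\,\eps$. If this fails, there are $\lambda_n\to\lambda_*$ as in the theorems and $u_n$ with $E_n(u_n)=1$ and
\begin{equation}\label{contra2}
\D_n(u_n)<\ell_nd_n(u_n)^2+\frac{\eps_n}nd_n(u_n)^4 .
\end{equation}
Either $N\ge4$, or $N=3$ and $64\beta>17\alpha$. In both cases Proposition \ref{sign} shows that
\begin{equation}\label{pos}
\alpha G+\beta Y>0\ \text{ on }(0,1)\qquad\text{and}\qquad\Gamma>0 .
\end{equation}
We apply Lemma \ref{alt}.

In case (a), \eqref{contra2} gives $1\le c_*$, so $N=3$. But then $\beta=0$ contradicts $64\beta>17\alpha$.

In case (b) with $\xi>0$, we have $d_n(u_n)^2\to\Theta(\xi^2)$. So \eqref{contra2} gives $\alpha X+\beta Y\le\alpha c_*\Theta$ at $\xi^2$, contradicting \eqref{pos}.

In case (b) with $\xi=0$, we have $d_n(u_n)\to0$, and Lemma \ref{normal} applies. By \eqref{contra2} and \eqref{dist}, the pair $(\xi_n,\phi_n)$ is non-zero and $\Phi_n(u_n)\le o(\eps_n)(\xi_n^4+\|\phi_n\|^2)$. Since $\Gamma>0$, this contradicts Lemma \ref{local}.
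\end{proof}

\subsection{Attainment in dimension three}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
It suffices to take a sequence $\lambda_n\to\lambda_*$ with $64\beta<17\alpha$ and prove the conclusion for all large $n$.

By \eqref{coeff}, $\alpha G+\beta Y<0$ for small $x>0$. If $\beta=0$, we also know that $X<\Theta$ near $x=1$. So the number
\[
q_0=\inf_{0<x<1}\frac{\alpha X+\beta Y}\Theta
\]
satisfies $q_0<\alpha c_*$, and $q_0<1$ if $\beta=0$. Fix $q_1>q_0$ satisfying the same strict inequalities. Testing with a fixed $B_\xi$ and using Lemma \ref{first}, we get
\[
c_{BE}(\lambda_n)<q_1\eps_n<\ell_n\qquad\text{for large }n .
\]

\emph{Step 1.} We claim that there is $c_1>0$ such that, for large $n$, every $u$ with $E_n(u)=1$ and $\Q_n(u)\le q_1\eps_n$ satisfies
\begin{equation}\label{away}
c_1\le d_n(u)^2\le1-c_1 .
\end{equation}
Let $u_n$ be any sequence of such functions. Then $\D_n(u_n)\le q_1\eps_n$, so case (a) of Lemma \ref{alt} is excluded by the choice of $q_1$.

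Suppose that case (b) holds with $\xi=0$. Lemma \ref{normal} then gives $\Phi_n(u_n)\le-c\,\eps_nd_n(u_n)^2<0$. On the other hand, Lemma \ref{local} and \eqref{dist} give $\Phi_n(u_n)\ge-C\eps_nd_n(u_n)^4$. These are incompatible, because $d_n(u_n)\to0$.

So along a subsequence $d_n(u_n)^2\to\Theta(\xi^2)\in(0,1)$, which proves the claim.

\emph{Step 2.} We conclude by a Brezis--Lieb argument, as in \cite{K2}. Fix a large $n$ and drop it from the notation. Let $(v_k)$ be a minimizing sequence with $E(v_k)=1$, translated so that a multiple of $U$ is a nearest optimizer to each $v_k$. Along a subsequence, $v_k\to v$ weakly and almost everywhere, and all quantities below converge. By \eqref{away}, $E(v)\ge c_1$.

Put $\theta=1-E(v)=\lim E(v_k-v)$ and $A=S\|v\|_p^2\le1-\theta$. The Brezis--Lieb lemma \cite{BL} and (A) give
\[
1-q_1\eps\le\lim S\|v_k\|_p^2\le(A^{p/2}+\theta^{p/2})^{2/p}.
\]
Since $\theta\le1-c_1$ and $p$ is close to $6$, this forces $\theta$ to be close to $0$ and $A$ to be close to $1$ when $n$ is large. The right side is then at most $A+\theta/2$. Hence
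\[
\lim\D(v_k)\ge\D(v)+\frac\theta2\ge c_{BE}\,d(v)^2+\frac\theta2 .
\]
Weak convergence and the formula for $d$ give $\lim d(v_k)^2\le d(v)^2+\theta$. Therefore
\[
\lim\D(v_k)=c_{BE}\lim d(v_k)^2\le c_{BE}\,d(v)^2+c_{BE}\,\theta .
\]
As $c_{BE}<\frac12$, we conclude that $\theta=0$. So $v_k\to v$ strongly, $d(v)>0$ by \eqref{away}, and $v$ is a minimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz, I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL} H. Brezis, E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.

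\bibitem{CGK} S. Chakraborty, M. Ghosh, D. Karmakar, \emph{Existence of Bianchi--Egnell stability extremizer for the Hardy--Sobolev inequality}, arXiv:2505.07039.

\bibitem{DTW} S. Deng, X. Tian, J. Wei, \emph{Existence of minimizers of the stability constant of Caffarelli--Kohn--Nirenberg inequality}, Proc. Amer. Math. Soc.

\bibitem{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440.

\bibitem{FS} V. Felli, M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations 191 (2003), 121--142.

\bibitem{Fr} R. L. Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C 39 (2022), 1459--1484.

\bibitem{FP} R. L. Frank, J. W. Peteranderl, \emph{Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2308.07917.

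\bibitem{K1} T. K\"onig, \emph{On the sharp constant in the Bianchi--Egnell stability inequality}, Bull. Lond. Math. Soc. 55 (2023), 2070--2075.

\bibitem{K2} T. K\"onig, \emph{Stability for the Sobolev inequality: existence of a minimizer}, J. Eur. Math. Soc.; arXiv:2211.14185.

\bibitem{K3} T. K\"onig, \emph{An exceptional property of the one-dimensional Bianchi--Egnell inequality}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2308.16794.

\bibitem{LW} H. Li, J. Wei, \emph{Sharp dimensional dependence of the stability constants in the Caffarelli--Kohn--Nirenberg inequality}, arXiv:2610.41474.

\bibitem{PWW} J. W. Peteranderl, J. Wei, Y. Wu, \emph{On K\"onig's non-existence conjecture for the one-dimensional fractional Bianchi--Egnell inequality}, arXiv:2611.20394.

\bibitem{WW1} J. Wei, Y. Wu, \emph{On the stability of the Caffarelli--Kohn--Nirenberg inequality}, Math. Ann. 384 (2022), 1509--1546.

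\bibitem{WW2} J. Wei, Y. Wu, \emph{Stability of the Caffarelli--Kohn--Nirenberg inequality: the existence of minimizers}, Math. Z. 308 (2024); arXiv:2308.04667.

\end{thebibliography}

\end{document}
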